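\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}^n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vu}{\overline{v}}
\newcommand{\vl}{\underline{v}}
\newcommand{\wt}{\widetilde}

\title{Local morphological scale spaces are curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

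\begin{document}

\begin{abstract}
A morphological scale space is a continuous semigroup of order-preserving operators that commutes with isometries and with changes of contrast. Alvarez, Guichard, Lions and Morel identified the local ones with curvature flows under a further regularity axiom, which supplies a generator. We remove this axiom. Every morphological scale space, local or not, has a finite normal velocity on smooth shapes, and every local one is the flow by a monotone function of the second fundamental form. In the plane this function is necessarily continuous, so regularity follows from the other axioms. In every higher dimension it can be discontinuous. We also classify all self-similar morphological scale spaces, assuming neither locality nor regularity.
\end{abstract}

\keywords{scale space, monotone semigroup, generator, curvature flow, comparison principle. MSC 2020: 53E10, 47H20, 35D40}

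\maketitle

\section{Introduction}

A continuous semigroup $(T_t)_{t\ge0}$ acting on functions on $\RR^n$ is called a \emph{morphological scale space} if it preserves order and commutes with the isometries of $\RR^n$ and with nondecreasing changes of the values of a function. Such a semigroup moves each superlevel set independently of the others and preserves inclusions. Dilation, erosion, mean curvature flow and fractional mean curvature flow are examples. The notion comes from the axiomatic theory of image analysis of \citet{AGLM}; see \citet{Cao} for an account.

A local scale space is \emph{regular} if there is a continuous function $G$ such that
\begin{equation}\label{Eq:generator}
\lim_{t\downarrow0}\frac{T_tf(x)-f(x)}{t}=|\nabla f(x)|\,G\big(\II_f(x)\big)
\end{equation}
at every noncritical point of a smooth function $f$. Here $\II_f$ is the second fundamental form of the level surface. From \eqref{Eq:generator} it follows that $u=T_tf$ is a viscosity solution of
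\begin{equation}\label{Eq:PDE}
\partial_tu=|\nabla u|\,G(\II_u).
\end{equation}
This is how the axiomatic theory arrives at curvature flows, and in particular at the uniqueness of the affine scale space.

The other axioms say nothing about derivatives in $t$, and the generator has been obtained from a separate assumption. \citet{AGLM} derive it from an estimate of the form $\|T_t(f+hg)-T_tf-hg\|_\infty\le Cht$ for smooth $f,g$. \citet{Biton} weakens their hypotheses but keeps a condition of this kind. In the geometric theory of \citet{BS98} a generator is postulated, and \citet{CMP} start from a given continuous nonlocal curvature. For convex monotone semigroups there is a separate theory of generators, see \citet{BDKN}, but it does not cover even mean curvature flow. We know of no earlier result that decides whether the regularity axiom can be omitted.

For linear semigroups the corresponding question has a classical answer. By the theorem of \citet{Hunt}, every continuous convolution semigroup on a Lie group is differentiable on test functions. Without linearity this can fail, already for sublinear translation invariant semigroups, as observed by \citet{Kuhn}. The question is thus whether the symmetries of a morphological scale space can take the place of linearity.

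We show that they can. The point is that isometries act transitively on pairs consisting of a point and a normal direction. An estimate at one boundary point, along one sequence of times, can therefore be carried to all nearby points and iterated. After the definitions of Section~\ref{Sec:def}, we prove in Section~\ref{Sec:velocity} that every scale space has a velocity, and in Section~\ref{Sec:existence} that every monotone invariant velocity occurs. In Section~\ref{Sec:unique} we show that the velocity determines the scale space if it is local or homogeneous, which classifies the self-similar scale spaces. \citet{CMP} ask how much continuity a nonlocal curvature must have for its flow to be unique; within the class of scale spaces, an isotropic and homogeneous curvature needs none. In Section~\ref{Sec:local} we conclude that every local scale space is the flow \eqref{Eq:PDE} for a monotone $G$, and that it is regular if $n=2$ or if it is affine invariant. Section~\ref{Sec:example} completes the answer with a local scale space that is not regular, for each $n\ge3$.

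\section{Morphological scale spaces}\label{Sec:def}

Throughout, $n\ge2$, $\Rh=\RR^n\cup\{\infty\}$ and $\cC=C(\Rh)$. We write $B(x,r)$ for the closed ball, and $B_r=B(0,r)$.

\begin{defn}
A (morphological) \emph{scale space} is a family of maps $T_t:\cC\to\cC$, $t\ge0$, such that
\begin{enumerate}[(S1)]
\item $T_0$ is the identity and $T_{t+s}=T_tT_s$;
\item $f\le f'$ implies $T_tf\le T_tf'$;
\item $T_t(g\circ f)=g\circ T_tf$ for continuous nondecreasing $g:\RR\to\RR$;
\item $T_t(f\circ\rho)=(T_tf)\circ\rho$ for every isometry $\rho$ of $\RR^n$;
\item $\|T_tf-f\|_\infty\to0$ as $t\downarrow0$.
\end{enumerate}
\end{defn}

By (S2) and (S3) each $T_t$ is a contraction, so $t\mapsto T_tf$ is continuous. The \emph{dual} $\wt T_tf=-T_t(-f)$ is again a scale space. The first lemma records the familiar passage from functions to sets.

\begin{lem}\label{Lem:sets}
If $\{f\ge0\}\subset\{f'\ge0\}$ in $\Rh$, then $\{T_tf\ge0\}\subset\{T_tf'\ge0\}$. Moreover, for each $r>0$ there is $\tau(r)>0$ such that for all $f$ and $x$
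\begin{equation}\label{Eq:minmax}
\min_{B(x,r)}f\le T_tf(x)\le\max_{B(x,r)}f,\qquad t\le\tau(r).
\end{equation}
In particular $T_tf(\infty)=f(\infty)$ for all $t$.
\end{lem}

\begin{proof}
The function $g_0(s)=\min(0,\inf_{\{f\ge s\}}f')$ is nondecreasing, vanishes for $s\ge0$, and is continuous at $0$ by compactness. Hence $g(s)=\int_1^2g_0(\theta s)\,d\theta$ is continuous and nondecreasing, with $g(0)=0$ and $g\circ f\le f'$. Thus $g\circ T_tf\le T_tf'$, which gives the first claim.

Let $b(y)=\min(|y-x|/r,1)-1$. Then $T_tb(x)<0$ for small $t$, uniformly in $x$. If $c>\max_{B(x,r)}f$, then $\{f\ge c\}\subset\{b\ge0\}$, so $T_tf(x)<c$ for these $t$. The lower bound follows by duality.
\end{proof}

We may therefore define $T_tK$ for closed $K\subset\Rh$ by $T_t\{f\ge c\}=\{T_tf\ge c\}$. This is an inclusion-preserving semigroup that commutes with isometries. The set $\{(t,x):x\in T_tK\}$ is closed, and for $x\in\RR^n$ and $t\le\tau(r)$
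\begin{equation}\label{Eq:near}
B(x,r)\subset K\ \Longrightarrow\ x\in T_tK\ \Longrightarrow\ B(x,r)\cap K\ne\emptyset .
\end{equation}

Let $\cD$ be the space of smooth functions that are constant outside a compact set. A \emph{test function at $x$} is a $\ph\in\cD$ that vanishes at $x$ and has $0$ as a regular value. The set $E_\ph=\{\ph\ge0\}$ is called a \emph{shape}. Its outer normal and second fundamental form are
\[
\nu=-\frac{\nabla\ph}{|\nabla\ph|},\qquad \II_{E_\ph}=\II_\ph=-\frac{\nabla^2\ph|_{\nu^\perp}}{|\nabla\ph|},
\]
so that $\II$ is positive for balls.

\begin{defn}
For shapes $E,F$ with a common boundary point $x$, we write $E\prec F$ at $x$ if $E\setminus\{x\}\subset\operatorname{int}F$ and $\II_E(x)-\II_F(x)$ is positive definite.
\end{defn}

This relation is transitive. Fix $q_x\in\cD$ that equals $|y-x|^2$ near $x$ and is positive on $\Rh\setminus\{x\}$. For small $|\eps|$ the shapes $E_{\ph+\eps q_x}$ increase with $\eps$ in the sense of $\prec$. The next lemma shows that $\prec$ is an open relation. In particular there is a third shape between any two shapes $E\prec F$.

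\begin{lem}\label{Lem:open}
Let $\ph,\psi$ be test functions at $x$ with $E_\ph\prec E_\psi$ and $|\nabla\ph(x)|=|\nabla\psi(x)|=1$, and let $v'<v$. There is $\delta>0$ with the following property. If $\ph',\psi'\in\cD$ are $\delta$-close to $\ph,\psi$ in $C^2(\RR^n)$, vanish at $x$ and have parallel gradients there, then $E_{\ph'}\prec E_{\psi'}$ at $x$ and
\[
\{\ph'\ge vt\}\subset\{\psi'\ge v't\},\qquad 0<t<\delta .
\]
\end{lem}

\begin{proof}
Choose $C>0$ with $\nabla^2(\psi-\ph+C\ph^2)(x)>0$, and put $\mu=|\nabla\psi'(x)|/|\nabla\ph'(x)|$. For small $\delta$ the function $\psi'-\mu\ph'+C\ph'^2$ has positive definite Hessian on a fixed small open ball $U$ around $x$, and it vanishes to first order at $x$. Thus $\psi'>\mu\ph'-C\ph'^2$ on $U\setminus\{x\}$. As $s\mapsto\mu s-Cs^2$ increases near $0$ and $\mu$ is close to $1$, both claims hold within $U$. By compactness there is $c>0$ with $\psi\ge c$ on $\{\ph\ge-c\}\setminus U$, so they hold outside $U$ as well.
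\end{proof}

\begin{lem}\label{Lem:interpose}
Let $P,Q\subset\Rh$ be closed, with $P\cap Q=\{x\}\subset\RR^n$. Let $q$ be smooth near $x$, with $q(x)=0$ and $\nabla q(x)\ne0$. Suppose that, near $x$, $q>0$ on $P\setminus\{x\}$ and $q<0$ on $Q\setminus\{x\}$. Then some test function equals $q$ near $x$ and has these signs on all of $P\setminus\{x\}$ and $Q\setminus\{x\}$.
\end{lem}

\begin{proof}
A partition of unity gives $\ph_0\in\cD$ that has the required signs and equals $q$ on a ball $B(x,2r)$ where $\nabla q\neq0$. Let $\beta\in\cD$ vanish near $x$ and equal $1$ outside $B(x,r)$. Take $\ph_0-\eps\beta$, where $\eps$ is a small regular value of $\ph_0$.
\end{proof}

\begin{defn}\label{Def:local}
A scale space is \emph{local} if $T_t\ph(x)-T_t\psi(x)=o(t)$ for all test functions $\ph,\psi$ at $x$ that agree near $x$. It is \emph{regular} if there is a continuous function $G$ on the symmetric matrices of size $n-1$, invariant under orthogonal conjugation, such that \eqref{Eq:generator} holds whenever $f\in\cC$ is $C^2$ near $x$ and $\nabla f(x)\ne0$.
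\end{defn}

\begin{rem}
The locality axiom of \citet{AGLM} is stronger: it concerns all smooth functions with the same Taylor series at $x$. Our positive results need only the weaker form, and the example of Section~\ref{Sec:example} satisfies the stronger one. They also work with bounded uniformly continuous functions. A semigroup with (S1)--(S5) on that space preserves $\cC$, by the proof of \eqref{Eq:minmax}.
\end{rem}

\section{All scale spaces have a velocity}\label{Sec:velocity}

Let $T$ be any scale space. We begin by showing that balls cannot shrink infinitely fast.

\begin{lem}\label{Lem:speed}
Let $r>0$, $\tau=\tau(r/2)$, $C=r/\tau$ and $0<t\le\tau/2$.
\begin{enumerate}[(i)]
\item $\partial B_r\subset T_tB_{r+Ct}$.
\item If $f\in\cC$ is $C^2$ on $B(y,3r)$, $p=\nabla f(y)\ne0$, and $\|\nabla^2f\|\le|p|/r$ on this ball, then $|T_tf(y)-f(y)|\le2C|p|t$.
\end{enumerate}
\end{lem}

\begin{proof}
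Put $\delta=Ct$. If (i) fails, then $T_tB_{r+\delta}$ misses all of $\partial B_r$, by rotation invariance. Let $0<s\le r/2$ and $s-\delta\le|y|\le r$. There is a point $z$ with $|z|=r-|y|$ and $|y-z|=r$. Since $B_s\subset B(z,r+\delta)$, we get $y\notin T_tB_s$. Also $T_tB_s\subset B_r$ by \eqref{Eq:near}. Hence
\[
T_tB_s\subset\{|y|<s-\delta\},\qquad 0<s\le r/2 .
\]
By iteration, $T_{kt}B_{r/2}$ is empty for $k=\lceil r/(2\delta)\rceil$. But $kt\le\tau/2+t\le\tau$, so this set contains $0$ by \eqref{Eq:near}. This proves (i).

For (ii) put $z=y+rp/|p|$. For $\xi\in B(z,r+Ct)$ Taylor's formula gives
\[
f(\xi)\ge f(y)+\frac{|p|}{2r}\big(r^2-|\xi-z|^2\big)\ge f(y)-2C|p|t .
\]
By (i), $y\in T_tB(z,r+Ct)$, so $T_tf(y)\ge f(y)-2C|p|t$. The upper bound follows by duality.
\end{proof}

Consequently, for each test function $\ph$ at $x$ the quantities
\[
\vl(\ph,x)=\liminf_{t\downarrow0}\frac{T_t\ph(x)}{t|\nabla\ph(x)|},\qquad
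\vu(\ph,x)=\limsup_{t\downarrow0}\frac{T_t\ph(x)}{t|\nabla\ph(x)|}
\]
are finite. The following theorem takes the place of the regularity axiom. Its proof treats $T_{t_k}$ as a monotone approximation scheme for $T$ itself, in the spirit of \citet{BS91}.

\begin{thm}\label{Thm:key}
If $E_\ph\prec E_\psi$ at $x$, then $\vu(\ph,x)\le\vl(\psi,x)$.
\end{thm}

\begin{proof}
Normalize $|\nabla\ph(x)|=|\nabla\psi(x)|=1$. Let $v'<v<\vu(\ph,x)$, and choose $t_k\downarrow0$ with $x\in T_{t_k}\{\ph\ge vt_k\}$. We claim that there are a neighbourhood $U$ of $x$ and constants $\delta>0$, $M>|v'|$ such that, for all large $k$ and all $\psi'\in\cD$ with $\|\psi'-\psi\|_{C^2}<\delta$,
\begin{equation}\label{Eq:onestep}
T_{t_k}\psi'(y)\ge\psi'(y)+
\begin{cases}v't_k&\text{if }y\in U,\\-Mt_k&\text{if }|\psi(y)|\le\delta.\end{cases}
\end{equation}
The second bound is Lemma~\ref{Lem:speed}. For the first, choose an isometry $\rho$ close to the identity such that $\rho x=y$ and the gradient of $\psi''=\psi'\circ\rho-\psi'(y)$ at $x$ is parallel to $\nabla\psi(x)$. Then $\psi''$ is $C^2$-close to $\psi$, and Lemma~\ref{Lem:open} gives $\{\ph\ge vt_k\}\subset\{\psi''\ge v't_k\}$. So $T_{t_k}\psi''(x)\ge v't_k$, which is the first bound by (S3) and (S4).

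Choose $\zeta\in\cD$ with $\zeta\le v'=\zeta(x)$ and $\zeta=-M$ outside $U$. Put $\psi_s=\psi+s\zeta$, and fix $s_0>0$ with $s_0\|\zeta\|_{C^2}\le\delta/4$. For large $k$ we have
\begin{equation}\label{Eq:iterate}
\{\psi_{s+t_k}\ge c\}\subset T_{t_k}\{\psi_s\ge c\},\qquad|c|\le\delta/4,\quad0\le s\le s_0-t_k .
\end{equation}
Indeed, a point $y$ of the left side has $\psi(y)\ge-\delta/2$. If $\psi(y)\le\delta$, then \eqref{Eq:onestep} gives $T_{t_k}\psi_s(y)\ge\psi_s(y)+t_k\zeta(y)\ge c$. If $\psi(y)>\delta$, then $T_{t_k}\psi_s(y)\ge T_{t_k}\psi(y)-\delta/4\ge c$ by (S5).

Iterating \eqref{Eq:iterate}, we obtain $\{\psi_t\ge c\}\subset T_t\{\psi\ge c\}$ for every multiple $t\le s_0$ of $t_k$. The choice $c=v't$ gives $T_t\psi(x)\ge v't$. As $k$ varies these times are dense in $[0,s_0]$, so the inequality holds on the whole interval. Hence $\vl(\psi,x)\ge v'$.
\end{proof}

\begin{defn}
A \emph{velocity law} assigns a real number $V(E,x)$ to each shape $E$ and each $x\in\partial E$, is invariant under isometries, and satisfies $V(E,x)\le V(F,x)$ whenever $E\prec F$ at $x$. We put
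\[
V_*(E,x)=\sup_{F\prec E}V(F,x),\qquad V^*(E,x)=\inf_{F\succ E}V(F,x),
\]
and call two laws \emph{equivalent} if these envelopes agree. A scale space \emph{has velocity} $V$ if for all test functions
\[
V_*(E_\ph,x)\le\vl(\ph,x)\le\vu(\ph,x)\le V^*(E_\ph,x).
\]
\end{defn}

No continuity is required of $V$. Let $\cE_r$ be the class of pairs $(E,x)$ such that $E$ has an interior and an exterior tangent ball of radius $r$ at $x$. Comparison with a ball of radius $r/2$ and with its complement shows that $V$, $V_*$ and $V^*$ are bounded on $\cE_r$. If $T$ has velocity $V$, then $\wt T$ has velocity $\wt V(E,x)=-V(\overline{E^c},x)$.

\begin{thm}\label{Thm:velocity}
Every scale space has a velocity, which is unique up to equivalence. For each test function $\ph$ at $x$, the function $t\mapsto T_t(\ph+\eps q_x)(x)$ is differentiable at $0$ for all but countably many $\eps$ near $0$.
\end{thm}

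\begin{proof}
By Theorem~\ref{Thm:key},
\begin{equation}\label{Eq:V}
V(E,x)=\sup\{\vu(\ph,x):E_\ph\prec E\text{ at }x\}
\end{equation}
is a finite velocity law and a velocity of $T$. Let $V,V'$ be any two velocities and $E\prec E_\ph\prec F$. Then $V(E,x)\le\vl(\ph,x)\le V'(F,x)$. Together with the symmetric inequality, this shows that the envelopes agree. Finally, the open intervals with endpoints $\vl(\ph+\eps q_x,x)$ and $\vu(\ph+\eps q_x,x)$ are pairwise disjoint by Theorem~\ref{Thm:key}, so only countably many are nonempty.
\end{proof}

A \emph{curvature law} is a law $V(E,x)=G(\II_E(x))$, where $G$ is a nonincreasing real function of a symmetric matrix, invariant under orthogonal conjugation. Its envelopes are given by the semicontinuous envelopes $G_*(S)=\lim_{\eps\downarrow0}G(S+\eps I)$ and $G^*(S)=\lim_{\eps\downarrow0}G(S-\eps I)$.

We close the section by showing that arbitrary closed sets obey the velocity in the viscosity sense. Here $\nabla$ and $\II$ refer to the space variable.

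\begin{lem}\label{Lem:touch}
Let $K$ be closed, $t>0$ and $x\in T_tK\cap\RR^n$. Let $w$ have a second order Taylor expansion at $(t,x)$, with $w=0$ and $\nabla w\ne0$ there. Suppose $w(s,y)\ge0$ for all $(s,y)$ near $(t,x)$ with $s\le t$ and $y\in T_sK$. Put $c=\partial_tw/|\nabla w|$ at $(t,x)$.
\begin{enumerate}[(i)]
\item Let $\ph$ be a test function at $x$ with the same normal as $w$, with $\II_\ph<\II_w$ at $x$, and with $\ph>0$ on $T_tK\setminus\{x\}$. Then $c\le\vl(\ph,x)$.
\item If the velocity of $T$ is a curvature law $G$, then $c\le G^*(\II_w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize both gradients to unit length, and choose $C>0$ with $\nabla^2(\ph+C\ph^2)>\nabla^2w$ at $x$. Given $\eps>0$, there is a small open ball $U$ around $x$ such that
\[
w(t-s,y)\le\ph(y)+C\ph(y)^2-(c-\eps)s
\]
for $y\in U$ and small $s\ge0$. Hence $\ph\ge(c-2\eps)s$ on $T_{t-s}K\cap U$. By compactness, $\ph$ is bounded below by a positive constant on $T_{t-s}K\setminus U$ for small $s$. Therefore $x\in T_sT_{t-s}K\subset\{T_s\ph\ge(c-2\eps)s\}$, which proves (i).

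For (ii), apply Lemma~\ref{Lem:interpose} with $P=T_tK$ and $Q=\{x\}$, taking for $q$ the second order Taylor polynomial of $w(t,\cdot)$ plus $\eps|y-x|^2$. Then use (i) and let $\eps\downarrow0$.
\end{proof}

\section{All velocity laws come from scale spaces}\label{Sec:existence}

\begin{thm}\label{Thm:existence}
Every velocity law $V$ is the velocity of a scale space.
\end{thm}

The construction is De Giorgi's method of barriers; see \citet{BN}. In this section all sets lie in $\RR^n$. A \emph{smooth motion} is a family $F_s=\{\Phi(s,\cdot)\ge0\}$, $s\in[a,b]\subset[0,\infty)$. Here $\Phi$ is smooth, and each $\Phi(s,\cdot)$ is constant outside a fixed compact set and has $0$ as a regular value. The speed of the motion is $\partial_s\Phi/|\nabla\Phi|$. It is a \emph{barrier} if its speed exceeds $V^*(F_s,y)$ for all $s$ and all $y\in\partial F_s$.

Call a family of sets $(A_s)_{s\ge0}$ \emph{slow} if $A_a\subset F_a$ implies $A_b\subset F_b$ for every barrier. Unions of slow families are slow. So for each set $K$ there is a largest slow family $(M_sK)_{s\ge0}$ with $M_0K=K$. The maps $M_s$ preserve inclusions and commute with isometries. Shifts and concatenations of slow families are slow, whence $M_{s+t}=M_sM_t$.

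\begin{lem}\label{Lem:slow}
If the speed of a smooth motion $(E_s)_{s\in[0,b]}$ is everywhere at most $V^*(E_s,y)$, then $E_s\subset M_sE_0$.
\end{lem}

\begin{proof}
We show that the motion, continued by the empty set, is slow. Let $(F_s)$ be a barrier. The set of times with $E_s\subset F_s$ is closed, so it suffices to show that the inclusion persists for a short time. Suppose that it holds at $s$, and that $y_k\in E_{s_k}\setminus F_{s_k}$ with $s_k\downarrow s$. The $y_k$ are bounded, and we may assume $y_k\to y\in\partial E_s\cap\partial F_s$. Since $V^*(E_s,y)\le V^*(F_s,y)$, the barrier is strictly faster at $y$. The signed distances $d_E,d_F$, taken positive inside, are smooth near $(s,y)$. They satisfy $d_E\le d_F$ at time $s$, and $\partial_sd_E<\partial_sd_F$ near $(s,y)$. This contradicts $d_E\ge0>d_F$ at $(s_k,y_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:existence}]
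Let $C$ exceed the bound for $|V^*|$ on $\cE_{r/2}$. For $s\le r/(2C)$, Lemma~\ref{Lem:slow} applies to the balls $B(x,r-Cs)$, and the closures of their complements form a barrier. Hence $M_t$ satisfies \eqref{Eq:near} with $\tau(r)=r/(2C)$. In particular it fixes $\emptyset$ and $\RR^n$. For bounded $f$ put
\[
T_tf(x)=\sup\{c:x\in M_t\{f\ge c\}\}.
\]
Then (S2), (S4) and \eqref{Eq:minmax} hold, and (S1) follows from
\[
\{T_tf>c\}\subset M_t\{f\ge c\}\subset\{T_tf\ge c\}.
\]
Property (S3) is clear for increasing homeomorphisms $g$. Thus $T_t$ is a contraction, and (S3) extends to all $g$ by approximation. A contraction that commutes with translations preserves uniform continuity. With \eqref{Eq:minmax} this gives $T_t\cC\subset\cC$ and (S5).

It remains to identify the velocity. Let $|\nabla\ph(x)|=1$, $E_\ph\prec F$ at $x$, and $v>V(F,x)$. By Lemma~\ref{Lem:open} and isometry invariance there is a neighbourhood $U$ of $x$ such that
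\[
V^*(E_{\ph'},y)\le V(F,x)<v/|\nabla\ph'(y)|
\]
for all $\ph'$ that are $C^2$-close to $\ph$ and all $y\in U\cap\partial E_{\ph'}$. For arbitrary $y\in\partial E_{\ph'}$ the pairs $(E_{\ph'},y)$ lie in a fixed class $\cE_r$. Choose $\zeta\in\cD$ with $\zeta\ge v=\zeta(x)$, equal to a large constant outside $U$. Then $s\mapsto\{\ph+s\zeta\ge c\}$ is a barrier on a fixed interval $[0,s_0]$ for all small $|c|$. It follows that $T_t\ph(x)\le vt$ for small $t$, and so $\vu(\ph,x)\le V^*(E_\ph,x)$.

If instead $F\prec E_\ph$ and $v<V(F,x)$, choose $\zeta\le v=\zeta(x)$ very negative outside $U$. Then Lemma~\ref{Lem:slow} applies to the motions $\{\ph+s\zeta\ge c\}$ and gives $T_t\ph(x)\ge vt$ for small $t$. Hence $\vl(\ph,x)\ge V_*(E_\ph,x)$.
\end{proof}

\section{Local or homogeneous velocities determine the scale space}\label{Sec:unique}

Call a law \emph{stable under dilations} if $V(\lambda E,\lambda x)\to V(E,x)$ as $\lambda\to1$, uniformly on each $\cE_r$. Every homogeneous law has this property, because it is bounded on $\cE_r$.

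\begin{thm}\label{Thm:unique}
Let $V$ be a curvature law, or a law that is stable under dilations. Then exactly one scale space has velocity $V$.
\end{thm}

We use Alexandrov's theorem, that a semiconcave function has a second order Taylor expansion almost everywhere. Its use in comparison arguments goes back to \citet{Jensen}. \citet{HL} obtain comparison for Hessian equations in this way without a continuous operator, and \citet{CMP} treat uniformly continuous nonlocal curvatures. As $V$ may be discontinuous, we cannot deform shapes or pass to limits. We put the two evolutions in general position by a similarity, as one does with touching bodies in integral geometry.

\begin{proof}
Let $T,T'$ have velocity $V$, and suppose that $T_tf(x)>T'_tf(x)$ for some $t,x$. Choose levels $\ell>\ell'$ between these two values, and put $A_s=\{T_sf\ge\ell\}$ and $A'_s=\{T'_sf\le\ell'\}$. These sets evolve under $T$ and under the dual of $T'$ respectively. One of the two families avoids $\infty$, and so is bounded on bounded time intervals. They start at a distance $d_0>0$ and first meet at some time $t_3>0$. By \eqref{Eq:near} there is $t_1<t_3$ with $\dist(A_{t_1},A'_{t_1})<d_0/4$. Fix $t_2\in(t_1,t_3)$.

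\emph{Step 1: a family of minimum problems.} For a large constant $L$ define on $\RR\times\RR^n$ the semiconcave function
\[
u(t,x)=\min\{|x-y|^2+L(t-s)^2:0\le s\le t_2,\ y\in A_s\cap\RR^n\},
\]
and define $u'$ in the same way from $A'$. For a parameter $\pi=(\lambda,R,z,h,\alpha,\eta)$, with $R\in SO(n)$ and $z\in\RR^n$, put $gx=\lambda Rx+z$ and
\[
\Psi_\pi(t,x)=\alpha\,u(t+h,gx)+u'(t,x)+\frac{\eta}{t_2-t},\qquad t<t_2 .
\]
For a curvature law we freeze $\lambda=1$. Otherwise $\lambda$ is a free parameter. Let $m(\pi)=\min\Psi_\pi$, and let $\pi_0=(1,I,0,0,1,\eta_0)$ with $\eta_0>0$ so small that $m(\pi_0)<d_0^2/8$. For a minimizer $a'=(t,x)$ put $a=(t+h,gx)$, and let $(s,y)$, $(s',y')$ realize $u(a)$, $u'(a')$.

At $\pi_0$ the point $x$ is the midpoint of $y$ and $y'$, we have $|y-y'|<d_0/2$, and $s,s'$ lie within $d_0/\sqrt L$ of $t$. Fix $L$ large. Then $y\ne y'$, since the evolutions are disjoint up to time $t_2$. Also $s,s'>0$, by \eqref{Eq:near} and the definition of $d_0$. By compactness there are $r>0$ and a neighbourhood $\Pi$ of $\pi_0$ such that, for $\pi\in\Pi$, all these points stay in a fixed compact set with $t<t_2$, and
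\begin{equation}\label{Eq:radii}
s,s'>0,\qquad|gx-y|\ge r,\qquad|x-y'|\ge r .
\end{equation}

Both $u$ and $u'$ are touched from above by paraboloids at every point. By minimality they are also touched from below by smooth functions at $a$ and $a'$. Thus for some integer $k$
\begin{equation}\label{Eq:pinched}
|u(a+\xi)-u(a)-du(a)\xi|\le k|\xi|^2,\qquad|\xi|\le1/k,
\end{equation}
and likewise for $u'$ at $a'$. Moreover $\nabla u(a)=2(gx-y)$, $\nabla u'(a')=2(x-y')$, and
\begin{equation}\label{Eq:first}
\alpha\lambda R^\top\nabla u(a)=-\nabla u'(a'),\qquad
\alpha\,\partial_tu(a)+\partial_tu'(a')=-\frac{\eta}{(t_2-t)^2}.
\end{equation}
Put $c=-\partial_tu(a)/|\nabla u(a)|$ and $c'=-\partial_tu'(a')/|\nabla u'(a')|$. By \eqref{Eq:first} there is a constant $\eta_1>0$ with
\begin{equation}\label{Eq:approach}
c/\lambda+c'\ge\eta_1
\end{equation}
at all minimizers and for all $\pi\in\Pi$. Shrinking $\Pi$, we may assume that $\lambda\le2$ and
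\begin{equation}\label{Eq:dil}
|V(\lambda E,\lambda x)/\lambda-V(E,x)|<\eta_1\quad\text{on }\cE_{r/2}.
\end{equation}

\emph{Step 2: general position.} We claim that for almost every $\pi\in\Pi$ each minimizer has the following properties:
\begin{enumerate}[(a)]
\item $u$ and $u'$ have second order expansions at $a$ and $a'$;
\item the spatial Hessian $\nabla^2\Psi_\pi(t,x)$ is positive definite;
\item if $\lambda$ is free, there is no other minimizer.
\end{enumerate}

On the set where \eqref{Eq:pinched} holds with a given $k$, the differential $du$ is locally Lipschitz, as one sees by comparing the expansions at two nearby points. The same is true of $u'$. Given $a$, $a'$ and $\lambda$, the equations \eqref{Eq:first} determine $\alpha$ and $\eta$, and they determine $R$ up to an element $R_0\in SO(n-1)$. The relation $a=(t+h,gx)$ then determines $h$ and $z$. So $\pi$ is the image of $(a,a',R_0,\lambda)$ under one of countably many Lipschitz maps. Not counting $\lambda$, the source and the target manifold both have dimension $2n+2+\dim SO(n-1)$, so null sets are mapped to null sets. Now (a) follows from Alexandrov's theorem.

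The function $m$ is a minimum of functions of $\pi$ that are bounded in $C^2$. It is therefore semiconcave in local coordinates, and we may assume that it has a second order expansion at $\pi$. The function $\Psi-m$ of $(\pi,t,x)$ is nonnegative and vanishes at our point, so its Hessian is positive semidefinite. If $\xi^\top\nabla^2\Psi_\pi\xi=0$, all mixed second derivatives in the direction $\xi$ must then vanish. Vary $\alpha$ and $R$, adjusting $z$ so that $gx$ stays fixed. This gives
\[
\nabla u(a)\cdot R\xi=0,\qquad\nabla u(a)\cdot\Omega R\xi=0\quad\text{for all skew-symmetric }\Omega .
\]
As $\nabla u(a)\ne0$, we get $\xi=0$, which proves (b).

Finally $\partial_\pi\Psi=dm(\pi)$ at every minimizer. The derivative in $\eta$ determines $t$, and the derivative in $z$ determines $\nabla u(a)$. The derivatives in $\lambda$ and $R$ determine $\nabla u(a)\cdot Rx$ and all $\nabla u(a)\cdot\Omega Rx$, and hence $x$. This proves (c).

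\emph{Step 3: the contradiction.} Fix such a $\pi$ and a minimizer. Let $p=\nabla u'(a')$, and let $X$ and $Y$ be the spatial Hessians of the first two terms of $\Psi_\pi$, so that $X+Y>0$. The function
\[
w(s+\sigma,y+\xi)=u(a)-u\big(a+(\sigma,\xi)\big)
\]
is nonnegative whenever $y+\xi\in A_{s+\sigma}$ and $0\le s+\sigma\le t_2$. So Lemma~\ref{Lem:touch} applies to $A$ at $(s,y)$, with speed $c$. In the same way it applies to $A'$ at $(s',y')$, with speed $c'$. For a curvature law we obtain, restricting the forms to $p^\perp$,
\[
c+c'\le G^*(X/|p|)-G_*(-Y/|p|)\le0,
\]
because $X>-Y$. This contradicts \eqref{Eq:approach}.

In the other case let $P=\{\xi:u(t+h,g\xi)\le u(a)\}$ and $Q=\{\xi:u'(t,\xi)\le u'(a')\}$. Adjoin $\infty$ to $P$ if it lies in $A_0$, and to $Q$ if it lies in $A_0'$. By (c), $P\cap Q=\{x\}$. The matrix $Z=(Y-X)/2$ satisfies $-X<Z<Y$, so Lemma~\ref{Lem:interpose} applies with $q(x+\xi)=p\cdot\xi+\frac12\xi^\top Z\xi$. Let $\ph$ be the resulting test function. For small $\eps>0$ the functions $\ph_\pm=\ph\pm\eps q_x$ still have the same signs on $P$ and $Q$, and their Hessians at $x$ lie strictly between $-X$ and $Y$.

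Now $A_s+gx-y\subset gP$ and $A'_{s'}+x-y'\subset Q$. We apply Lemma~\ref{Lem:touch}(i) to translates of $\ph_-\circ g^{-1}$ and of $-\ph_+$. Since $E_{\ph_-}\prec E_\ph\prec E_{\ph_+}$, this yields
\[
c\le V(\lambda E_\ph,\lambda x),\qquad c'\le-V(E_\ph,x).
\]
Moreover $gP\supset B(y,|gx-y|)$ and $Q\supset B(y',|x-y'|)$, so $(E_\ph,x)\in\cE_{r/2}$ by \eqref{Eq:radii}. Thus \eqref{Eq:dil} contradicts \eqref{Eq:approach}.

Hence $T\le T'$, and $T=T'$ by symmetry. Existence is Theorem~\ref{Thm:existence}.
\end{proof}

A scale space is \emph{self-similar} with exponent $\sigma\in\RR$ if $T_{\lambda^\sigma t}\big(f(\cdot/\lambda)\big)=(T_tf)(\cdot/\lambda)$ for all $\lambda>0$.

\begin{cor}
Passing to the velocity is a bijection from the self-similar scale spaces with exponent $\sigma$ onto the equivalence classes of velocity laws with $V(\lambda E,\lambda x)=\lambda^{1-\sigma}V(E,x)$.
\end{cor}

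\begin{proof}
If $T$ is self-similar, the law \eqref{Eq:V} has this homogeneity. Conversely, a homogeneous law belongs to exactly one scale space $T$. The rescalings of $T$ have the same velocity and therefore equal $T$.
\end{proof}

\begin{rem}\label{Rem:sliding}
Theorem~\ref{Thm:unique} fails for general laws. Let $V(E,x)=1$ if one of the points $x\pm2\nu$ lies in $E$, and $V(E,x)=-1$ otherwise. Let $f=-\min(1,\dist(\cdot,\partial B_4\cup\partial B_6))$. For $0<c<1$ the shape $\{f\ge-c\}$ consists of two shells, and $V^*=1$ on its boundary. On the boundary of the complementary shape $\{-f\ge c\}$ we likewise have $\wt V^*=1$, because this shape contains both points $x\pm2\nu$.

Let $T$ be constructed from $V$ as in Section~\ref{Sec:existence}, and let $T'$ be the dual of the scale space constructed from $\wt V$. Both have velocity $V$. For $|x|=13/2$ and $t<1/2$, Lemma~\ref{Lem:slow} gives $T_tf(x)\ge-\frac12+t$ and $T'_tf(x)\le-\frac12-t$.
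\end{rem}

\section{All local scale spaces are curvature flows}\label{Sec:local}

For a curvature law $G$ let $T^G$ be the unique scale space with this velocity. We call it the \emph{curvature flow} with speed $G$. Suppose that $f\in\cC$ is $C^2$ near $x$ and $\nabla f(x)\ne0$. As in Lemma~\ref{Lem:interpose}, $f-f(x)$ can be enclosed between test functions that agree near $x$ with its Taylor polynomial $\pm\eps|y-x|^2$. Hence
\begin{equation}\label{Eq:sandwich}
G_*(\II_f(x))-o(1)\le\frac{T^G_tf(x)-f(x)}{t|\nabla f(x)|}\le G^*(\II_f(x))+o(1).
\end{equation}
So $T^G$ is regular if $G$ is continuous. The converse holds by the uniqueness in Theorem~\ref{Thm:velocity}.

\begin{rem}
By Lemma~\ref{Lem:touch}(ii) and its dual, $u=T^G_tf$ satisfies \eqref{Eq:PDE} in the viscosity sense wherever the test function has nonzero gradient. For continuous $G$, the solution operators of \citet{IS} form a scale space. Comparison with the smooth motions in the proof of Theorem~\ref{Thm:existence} shows that its velocity is $G$. So in this case $T^G$ is the usual level set flow.
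\end{rem}

\begin{thm}\label{Thm:main}
Every local scale space is a curvature flow $T^G$.
\end{thm}

\begin{proof}
Let $\ph,\psi$ be test functions at $x$ with the same normal and with $\II_\ph(x)>\II_\psi(x)$. Lemma~\ref{Lem:interpose}, with $P=\{x\}$, $Q=\{\psi\le0\}$ and $q=\ph$, gives a test function $\ph'$ that equals $\ph$ near $x$ and has $E_{\ph'}\prec E_\psi$. By locality and Theorem~\ref{Thm:key},
\[
\vu(\ph,x)=\vu(\ph',x)\le\vl(\psi,x).
\]
It follows that
\begin{equation}\label{Eq:G}
G(S)=\sup\{\vu(\ph,0):\ph\text{ has outer normal }e_n\text{ at }0,\ \II_\ph(0)>S\}
\end{equation}
is a finite curvature law and is a velocity of $T$. By Theorem~\ref{Thm:unique}, $T=T^G$.
\end{proof}

We can now dispense with regularity in the characterization of the affine scale space. The equation and the algebraic part of the argument are those of \citet{AGLM}; for the planar flow see also \citet{ST}.

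\begin{cor}
A local scale space that commutes with $SL_n(\RR)$ is regular. For some $a,b\ge0$ its speed is
\[
G(S)=\begin{cases}-a\,|\det S|^{1/(n+1)}&\text{if }S\ge0,\\ \phantom{-}b\,|\det S|^{1/(n+1)}&\text{if }S\le0,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
Let $P$ be a matrix of size $n-1$ with $\det P>0$. Substituting $\ph(Px',x_n/\det P)$ for $\ph$ in \eqref{Eq:G} gives $G(\det P\cdot P^\top SP)=\det P\cdot G(S)$. This action is transitive on the nonsingular matrices of a given signature. On them $G$ is therefore a constant multiple of $|\det S|^{1/(n+1)}$. For indefinite $S$, raising an eigenvalue can either increase or decrease $|\det S|$, so monotonicity forces the constant to vanish. Monotonicity also gives the signs of $a$ and $b$. For singular $S$ use $G(S+\eps I)\le G(S)\le G(S-\eps I)$.
\end{proof}

\begin{thm}\label{Thm:plane}
Every local scale space in the plane is regular. More precisely, for a curvature law $G$ with $n=2$ the following are equivalent:
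\begin{enumerate}[(i)]
\item $G$ is continuous;
\item $T^G$ is local;
\item $t\mapsto T^G_t\ph(x)$ is differentiable at $0$ for every test function $\ph$ at $x$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{Thm:main} it suffices to prove the equivalence, and by \eqref{Eq:sandwich}, (i) implies (ii) and (iii). Let $T=T^G$ and suppose that $G_*(\kappa)<v<v'<G^*(\kappa)$ for some $\kappa$. We show that (ii) and (iii) both fail.

Consider a test function of the form $\ph=\gamma(x_1)-x_2$ on $Q=[-\delta,\delta]^2$, with $\gamma(0)=\gamma'(0)=0$. The graph is determined by its curvature $k$ through
\begin{equation}\label{Eq:graph}
\frac{\gamma'(x_1)}{\sqrt{1+\gamma'(x_1)^2}}=-\int_0^{x_1}k .
\end{equation}
We claim that for all sufficiently small $\delta$, depending only on $G$, $\kappa$ and $v$,
\begin{equation}\label{Eq:claim}
\kappa\le k\le\kappa+1\ \text{ and }\ k(\pm\delta)>\kappa\quad\Longrightarrow\quad\vu(\ph,0)\le v .
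\end{equation}
For $0\le\eps\le1$ let $\gamma_\eps$ be the graph with curvature $(k+\kappa)/2+\eps$ and the same initial conditions. All these graphs have slope $O(\delta)$. By \eqref{Eq:graph}, $\gamma_0\ge\gamma$, with strict inequality at $\pm\delta$. Given $e>0$, choose $\eps>0$ with $\gamma_\eps+e>\gamma_0$, and put
\[
w(t,x)=\gamma_\eps(x_1)+e-x_2+vt-c .
\]
Consider $w$ on the compact set $\{(t,x):t\le t_0,\ x\in Q,\ T_t\ph(x)\ge c\}$, where $|c|\le t_0$. It is positive for $t=0$. Take $t_0$ small, independently of $e$ and $\eps$. Then by (S5) the set misses the top of $Q$, and $w$ is positive on its intersection with the other three sides. A nonpositive minimum of $w$ would thus be attained with $t>0$ and $x$ interior to $Q$. Since $\gamma_\eps$ has curvature greater than $\kappa$, Lemma~\ref{Lem:touch}(ii) would give $v/|\nabla w|\le G_*(\kappa)$ there. This is false for small $\delta$. So $w>0$ on the set. Taking $x=0$ and $c=T_t\ph(0)$, and letting $e\downarrow0$, we get $T_t\ph(0)\le vt$ for small $t$. This proves \eqref{Eq:claim}. By duality, $\kappa-1\le k\le\kappa$ and $k(\pm\delta)<\kappa$ imply $\vl(\ph,0)\ge v'$.

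Fix a test function $\ph_0$ that has the above form near $0$, with $k\equiv\kappa$, and a cutoff $\chi$ equal to $1$ near $0$. Let $\Theta$ be the set of $\theta\in C^\infty(\RR)$ that vanish to infinite order at $0$ and for which $\ph_\theta=\ph_0+\chi\,\theta(x_1)$ is a test function. This is a nonempty open subset of a Fr\'echet space, and the functions vanishing near $0$ are dense in it. Given such a function $\theta$, choose $\delta$ so small that $\ph_\theta=\ph_0$ and $\chi=1$ on $Q$. Change the curvature on $[-\delta,\delta]$ to $\kappa\pm\eps\beta$, where $\beta\ge0$ vanishes near $0$ and is positive at $\pm\delta$. This produces $\theta_\pm\in\Theta$, arbitrarily close to $\theta$ and vanishing near $0$, with
\[
\vu(\ph_{\theta_+},0)\le v<v'\le\vl(\ph_{\theta_-},0).
\]
So (ii) fails. Now fix $v<v_1<v_2<v'$. For each $j$, the set of $\theta$ with $T_t\ph_\theta(0)<v_1t$ for some $t<1/j$ is open and dense in $\Theta$. So is the set with $T_t\ph_\theta(0)>v_2t$ for some $t<1/j$. By Baire's theorem (iii) fails.
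\end{proof}

\begin{rem}
The law $G(\kappa)=-\operatorname{sgn}\kappa$ thus shows that the exceptional values of $\eps$ in Theorem~\ref{Thm:velocity} do occur, even for self-similar scale spaces.
\end{rem}

\section{In higher dimensions local scale spaces need not be regular}\label{Sec:example}

The proof of Theorem~\ref{Thm:plane} uses an arc of constant curvature $\kappa$. For $n\ge3$ most values of the principal curvatures cannot be constant on a hypersurface, and a discontinuity at such a value is compatible with locality.

\begin{thm}\label{Thm:example}
For each $n\ge3$ there is a scale space $T$ that is not regular, although $T_tf(x)-T_tf'(x)=o(t)$ for all $f,f'\in\cC$ that are smooth near $x$ and have the same Taylor series at $x$.
\end{thm}

Put $d=n-1$ and $S_0=\operatorname{diag}(1,\dots,1,2)$. Let $\cO$ be the orbit of $S_0$ under orthogonal conjugation, and use the Frobenius norm on matrices. Put $\rho(S)=\min(\dist(S,\cO),\frac14)^2$. Define $G=0$ on $\cO$, and elsewhere
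\[
G(S)=-\max\Big(-1,\min\Big(1,\frac{\tr(S-S_0)}{\rho(S)}\Big)\Big).
\]
Then $G$ is continuous off $\cO$, and $G(S_0\pm\eps I)=\mp1$ for small $\eps>0$.

\begin{lem}\label{Lem:G}
The function $G$ is a curvature law, and it has the following properties.
\begin{enumerate}[(i)]
\item If $\dist(S,\cO)\le\sigma$, $|N|\le\sigma$ and $\tr N>4\sigma|N|$, then $G^*(S+N)\le G_*(S)$.
\item For $0<\sigma\le\frac14$, $G$ is Lipschitz on $\{\dist(\cdot,\cO)\ge\sigma\}$ with constant $C\sigma^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\tr N>|\rho(S+N)-\rho(S)|$, and let $\theta=-G_*(S)$. If $\theta>-1$, then $\tr(S-S_0)\ge\theta\rho(S)$, and hence $\tr(S+N-S_0)>\theta\rho(S+N)$. So $S+N\notin\cO$ and $G^*(S+N)\le-\theta$. The last inequality is trivial for $\theta=-1$. This gives (i). It also gives monotonicity, since $\rho$ is $\frac12$-Lipschitz and $\tr N\ge|N|$ for $N\ge0$.

For (ii) let $\theta=-G(S)>\theta'=-G(S')$. Subtracting $\tr(S'-S_0)\le\theta'\rho(S')$ from $\tr(S-S_0)\ge\theta\rho(S)$ gives $(\theta-\theta')\rho(S)\le C|S-S'|$.
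\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:example}]
Let $T=T^G$, which is not regular. As $|G|\le1$, the construction of Section~\ref{Sec:existence} gives \eqref{Eq:minmax} with $\tau(r)=r/4$. So $T_tf-f=O(t^2)$ at critical points of $f$. At noncritical points with $\II_f\notin\cO$ the claim follows from \eqref{Eq:sandwich}. We may thus assume that the point is the origin, and that $f(0)=0$, $\nabla f(0)=-e_n$ and $\II_f(0)\in\cO$. If the claim fails, then after exchanging $f$ and $f'$ if necessary there are $\eps>0$ and a sequence $\tau\downarrow0$ with
\[
a-b\ge5\eps\tau,\qquad\text{where }a=T_\tau f(0),\quad b=T_\tau f'(0).
\]
All estimates below refer to this sequence. We put $r=\tau^{1/30}$.

\emph{Step 1: height functions.} Write points as $(x,z)\in\RR^d\times\RR$, and let $z=\gamma(x)$ be the zero set of $f$ near the origin. By Lemma~\ref{Lem:speed}, $T_sf-f$ and $T_sf'-f'$ are $O(s)$ on a small fixed cylinder $\{|x|,|z|\le\delta\}$. For $0\le s\le2\tau$ and $|x|\le2r$ define
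\begin{align*}
u(s,x)&=a+\max\{z\in[-\delta,\delta]:T_sf(x,z)\ge a\},\\
u'(s,x)&=b+\min\{z\in[-\delta,\delta]:T_sf'(x,z)\le b\}.
\end{align*}
Then $u$ is upper and $u'$ is lower semicontinuous, and $u(\tau,0)-u'(\tau,0)\ge5\eps\tau$. Near the graph of $\gamma$ we have $\partial_zf=-1+O(r)$ and $f-f'=o(\tau)$. Since also $a,b=O(\tau)$, we get, uniformly,
\begin{equation}\label{Eq:heights}
|u-\gamma|,\ |u'-\gamma|\le C_0\tau,\qquad u(0,\cdot),\ u'(0,\cdot)=\gamma+o(\tau).
\end{equation}
The second fundamental form of a subgraph with slope $p$ and Hessian $X$ is
\[
S(p,X)=-(1+|p|^2)^{-1/2}(I+pp^\top)^{-1/2}X(I+pp^\top)^{-1/2}.
\]
Put $F(p,X)=(1+|p|^2)^{1/2}G(S(p,X))$. By Lemma~\ref{Lem:touch}(ii) and its dual,
\[
\partial_su\le F^*(\nabla u,\nabla^2u),\qquad\partial_su'\ge F_*(\nabla u',\nabla^2u')
\]
in the viscosity sense for $0<s\le2\tau$ and $|x|<2r$.

\emph{Step 2: the curvature leaves $\cO$ in almost every direction.} For a hypersurface with mean curvature $H=\tr\II$, the identity of \citet{Simons} reads, with covariant derivatives,
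\[
\tfrac12\Delta|\II|^2=|\nabla\II|^2+\langle\II,\nabla^2H\rangle+\sum_{i<j}\kappa_i\kappa_j(\kappa_i-\kappa_j)^2 .
\]
For the graph of $\gamma$ the last sum is positive at $0$. So one of the functions $H-\tr S_0$ and $|\II|^2-|S_0|^2$ has a nonzero leading Taylor term of degree one or two. Its zeros on the unit sphere of $\RR^d$ form a closed null set $\Sigma$.

Choose a smooth nonnegative function on the sphere that has mean at most $\eps$ and exceeds $2C_0+1$ on an open neighbourhood $W$ of $\Sigma$. Let $\psi$ be its harmonic extension plus $\eps(1-|x|^2)$. Then $\psi$ is smooth and nonnegative on the closed unit ball, $\psi(0)\le2\eps$ and $\Delta\psi=-2d\eps$. It does not depend on $\tau$.

Let $|x|=r$ and $x/r\notin W$. Then $\dist(\II(x),\cO)\ge cr^2$, with $c>0$ fixed. Put $F_0=F(\nabla\gamma(x),\nabla^2\gamma(x))$ and
\[
\chi_\pm(s,y)=\gamma(y)+sF_0\pm\big(r^7|y-x|^2+r^2s\big),\qquad|y-x|\le r^7 .
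\]
By Lemma~\ref{Lem:G}(ii), $F(\nabla\chi_\pm,\nabla^2\chi_\pm)=F_0+O(r^3)$, and $F$ is continuous at these arguments. So $\chi_+$ is a strict supersolution and $\chi_-$ is a strict subsolution. On $|y-x|=r^7$ we have $u<\chi_+$ and $u'>\chi_-$, because $\tau=o(r^{21})$. With \eqref{Eq:heights} we conclude that
\begin{equation}\label{Eq:boundary}
u\le\chi_++o(\tau),\qquad u'\ge\chi_--o(\tau),
\end{equation}
uniformly in such $x$.

\emph{Step 3: comparison.} Maximize
\[
u(s,x)-u'(s,y)-\frac{r}{2\tau}|x-y|^2-\tau\psi(x/r)-\frac{\eps\tau^2}{2\tau-s}
\]
over $0\le s<2\tau$, $|x|\le r$ and $|y|\le2r$. The value at $(\tau,0,0)$ is at least $2\eps\tau$. Since $\nabla\gamma=O(r)$, \eqref{Eq:heights} gives $|x-y|=O(\tau/\sqrt r)$ at a maximum point. Hence $|y|<2r$ and $\gamma(x)-\gamma(y)=o(\tau)$. By \eqref{Eq:heights}, $s>0$. Also $|x|<r$: the case $x/r\in W$ is excluded by the size of $\psi$, and the rest of the sphere by \eqref{Eq:boundary}.

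Put $q=r(x-y)/\tau=O(\sqrt r)$ and $p=q+\tau r^{-1}\nabla\psi(x/r)$. The parabolic theorem on sums \citep[Theorem~8.3]{CIL} provides matrices $X\le Y$ of norm $O(r/\tau)$ and numbers $\beta,\beta'$ with $\beta-\beta'=\eps\tau^2/(2\tau-s)^2$, such that $(\beta,p,X+\tau r^{-2}\nabla^2\psi)$ lies in the closed parabolic superjet of $u$ at $(s,x)$ and $(\beta',q,Y)$ lies in the closed parabolic subjet of $u'$ at $(s,y)$. Its hypothesis on time derivatives holds because $G$ is bounded. By monotonicity we may replace $X$ by $Y$, and we obtain
\begin{equation}\label{Eq:last}
\eps/4\le G^*(S+N)-G_*(S)+o(1),
\end{equation}
where $S=S(q,Y)$ and $S+N=S(p,Y+\tau r^{-2}\nabla^2\psi)$. The map $S(p,X)$ is linear in $X$, and smooth and even in $p$. Therefore
\[
N=-\tau r^{-2}\big(\nabla^2\psi(x/r)+O(r)\big)+O\big(\tau r^{-1/2}|Y|\big).
\]
In particular $N\to0$. Fix $0<\sigma\le\frac14$ with $4\sigma\max|\nabla^2\psi|<d\eps$.

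If $\dist(S,\cO)>\sigma$, the right side of \eqref{Eq:last} is $o(1)$ by Lemma~\ref{Lem:G}(ii). If $\dist(S,\cO)\le\sigma$, then $Y$ is bounded, and so $N=-\tau r^{-2}(\nabla^2\psi+o(1))$. As $\Delta\psi=-2d\eps$, we get $\tr N>4\sigma|N|$, and the right side is at most $o(1)$ by Lemma~\ref{Lem:G}(i). In both cases \eqref{Eq:last} fails for small $\tau$.
\end{proof}

\begin{rem}
Theorems~\ref{Thm:plane} and~\ref{Thm:example} show that regularity follows from (S1)--(S5) and locality precisely when $n=2$. By Theorem~\ref{Thm:main}, the description of a local scale space as a curvature flow holds without it in every dimension. We have not classified the scale spaces that are neither local nor self-similar. They all have a velocity, but by Remark~\ref{Rem:sliding} it need not determine them.
\end{rem}

\end{document}
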